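# Optimal Memory of Quantum Hidden Markov Models for Finite-Rank Stochastic Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a quantum hidden Markov model (QHMM) needs, in the worst case, to generate a stochastic language of Hankel rank $r$. Exact generation is known to be impossible for some such languages, so we allow total variation error $\varepsilon$ on sequences of length $T$. We prove that $O(\sqrt r\log(rT/\varepsilon))$ qubits always suffice, for every finite alphabet and with one Kraus operator per symbol. We then construct, for every large $r$, a stationary language of rank at most $r$ over five symbols that requires $\Omega(\sqrt r\log(T/\varepsilon))$ qubits. The two bounds agree up to a constant factor once $T$ is polynomially large in $r$ and $\varepsilon\ge2^{-\sqrt T}$. Thus $\sqrt r$, which has been proposed as the scale of the Hilbert space dimension, is the scale of the number of qubits.

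## I. Introduction

This article concerns the memory that a quantum device needs to produce a given discrete stochastic process. The device emits one symbol per step and carries a finite quantum system from each step to the next. Such a generator is a *quantum hidden Markov model* (QHMM), introduced by Monras et al. [2].

The basic complexity measure of the process itself is the rank $r$ of its Hankel matrix. A classical hidden Markov model has at least $r$ states, and finite rank does not guarantee that one exists [3]. Some processes with no classical model do have a QHMM [4].

Markov, Rastunkov, Deshmukh, Fry and Stefanski [1] studied how the rank controls the dimension $N$ of a QHMM. They showed that $N\ge\sqrt r$. Their Theorem 4 asserts a converse: every language of rank $r$ over an alphabet $\Sigma$ has a QHMM of dimension $O(|\Sigma|^{1/4}\sqrt r)$. The argument infers the solvability of a quadratic system from a parameter count, and the assertion is false as stated. Fanizza, Lumbreras and Winter [5] found languages of rank three that have no QHMM of any finite dimension. Their obstruction applies only to exact generation, as do the dimension bounds of Riechers and Elliott [6] and of Zonnios, Boyd and Binder [7].

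Our objective is a correct and optimal converse for approximate generation. The elementary benchmark is classical. The conditional laws of the future lie in the unit $\ell_1$ ball of an $r$-dimensional space. Rounding them to an $\varepsilon/T$-net after each step uses $O(r\log(T/\varepsilon))$ bits.

The closest quantum constructions truncate the *q-sample* $\sum_{\mathbf s}\sqrt{P(\mathbf s)}\,|\mathbf s\rangle$ as a matrix product state [8, 9]. Sundar and Elliott [10] extended this method to all finite ergodic hidden Markov models. These works start from a finite classical model and bound the error through a memory spectrum. We bound the spectrum of the q-sample by the Hankel rank alone. Related approximation results for nonnegative tensors [11] hold in $\ell_p$ with $p>1$, which excludes total variation. Strong lower bounds on positive semidefinite rank [12–14] concern factorizations of slack matrices. Our lower bound is independent of them and uses two consecutive updates of the memory.

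The article makes the following contributions.

- Every language of rank $r$ is generated, within error $\varepsilon$ at length $T$, by a QHMM of dimension $(rT/\varepsilon)^{O(\sqrt r)}$ (Theorem 1).
- Every stationary language of rank $r$ has a stationary QHMM of dimension $(r/\delta)^{O(\sqrt r)}$ whose error is at most $\delta t$ at every length $t$ (Corollary 1).
- An explicit stationary language over five symbols requires dimension $(T/\varepsilon)^{\Omega(\sqrt r)}$, even with arbitrarily many Kraus operators (Theorem 2). This determines the worst-case number of qubits up to a constant factor (Corollary 2).

The remaining sections are arranged as follows.

- Section II fixes the definitions and recalls two standard tools.
- Section III constructs the quantum models.
- Section IV presents the hard language and proves the lower bound.
- Section V gives conclusions and open questions.

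## II. Preliminaries

### A. Stochastic Languages

A *stochastic language* over a finite alphabet $\Sigma$ is a function $P:\Sigma^*\to[0,1]$ that equals $1$ on the empty word and satisfies $\sum_aP(\mathbf sa)=P(\mathbf s)$. It is *stationary* if also $\sum_aP(a\mathbf s)=P(\mathbf s)$. Its *rank* is the rank of the Hankel matrix $[P(\mathbf{hs})]_{\mathbf h,\mathbf s}$. When $P(\mathbf h)>0$, the conditional language is $P^{\mathbf h}(\mathbf s)=P(\mathbf{hs})/P(\mathbf h)$.

We compare languages by the total variation distance
$$\Delta_T(P,Q)=\tfrac12\sum_{\mathbf s\in\Sigma^T}|P(\mathbf s)-Q(\mathbf s)|,$$
which is nondecreasing in $T$. The affinity $\mathrm{BC}_T=\sum_{\mathbf s\in\Sigma^T}\sqrt{P(\mathbf s)Q(\mathbf s)}$ satisfies the standard inequalities
$$1-\Delta_T\le \mathrm{BC}_T\le\sqrt{1-\Delta_T^2}.\tag{1}$$

### B. Quantum States and Quantum Operations

**Definition 1 (QHMM [2]).** A QHMM of dimension $N$ consists of a density operator $\rho_0$ on $\mathbb C^N$ and completely positive maps $\{\mathcal E_a\}_{a\in\Sigma}$ whose sum preserves the trace. It generates the language
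$$Q(\mathbf s)=\operatorname{tr}\mathcal E_{\mathbf s}(\rho_0),\qquad \mathcal E_{a_1\ldots a_t}=\mathcal E_{a_t}\circ\cdots\circ\mathcal E_{a_1}.$$

Each $Q^{\mathbf h}$ is generated by the same maps from another initial state. We write $N(P,T,\varepsilon)$ for the least dimension of a QHMM with $\Delta_T(P,Q)\le\varepsilon$.

For operators, $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ denote the trace, Frobenius and operator norms. The Choi matrix of a linear map $\Phi$ is $J=\sum_{ij}|i\rangle\langle j|\otimes\Phi(|i\rangle\langle j|)$. Since $\Phi(\rho)$ is a partial trace of $(\rho^{\mathsf T}\otimes I)J$, and $J$ has size $N^2$,
$$\|\Phi(\rho)\|_1\le\|J\|_1\le N\|J\|_2\qquad\text{whenever }\|\rho\|_\infty\le1.\tag{2}$$

The $t$-th *unfolding* of a vector $\psi\in\mathbb C^{\Sigma^T}$ is the matrix $[\psi(\mathbf{hs})]$ with $|\mathbf h|=t$. We use the following published result.

**Truncation lemma** ([15, Theorem 2.2]; see also [16]). *Suppose that each of the $T-1$ unfoldings of $\psi$ is within Frobenius distance $\eta$ of a matrix of rank at most $D$. Then some vector $\phi$ has all unfoldings of rank at most $D$ and satisfies $\|\psi-\phi\|\le\eta\sqrt{T-1}$.*

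## III. Quantum Hidden Markov Models of Finite-Rank Languages

The unfoldings of the q-sample are entrywise square roots of nonnegative matrices of rank at most $r$. Their rank can be arbitrarily large, but we show that their singular values decay. We first treat entrywise exponentials and then write the square root as a mixture of them.

The factor $\sqrt r$ enters through the ratio of the trace and Frobenius norms. It has a similar origin in Lovett's bound for the log-rank problem [17] and in Rothvoß's Gaussian proof of that bound [18]. The Gaussian identity (5) below is the Hubbard–Stratonovich formula, in the form used for positive random features [19]. Applying it repeatedly, with a factorization adapted to the current measure, is in the spirit of Eldan's measure decompositions [20].

### A. Exponentials of Nonnegative Matrices

Let $\nu,\mu$ be strictly positive measures on finite sets $X,Y$, and put
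$$p=1+2^{-17}r^{-1/2}.$$
In this section, functions of matrices are taken entrywise, and $\|\cdot\|_{L^2}$ refers to $\nu\times\mu$. For a nonnegative matrix $F$ on $X\times Y$, define
$$\Gamma_{\nu,\mu}(F)=\min\Big\{\sum_i\|u_i\|_{L^p(\nu)}\|v_i\|_{L^p(\mu)}:\ F=\sum_iu_i\otimes v_i,\ u_i,v_i\ge0\Big\}.$$
This is the gauge of a compact convex set. Hence the minimum is attained, and $\Gamma$ is subadditive and obeys Jensen's inequality. For strictly positive $u,v$, the definition gives
$$\Gamma_{\nu,\mu}\big((u\otimes v)F\big)=\Gamma_{u^p\nu,\,v^p\mu}(F).\tag{3}$$

**Proposition 1.** *If $\nu,\mu$ are probability measures and $m$ is a nonnegative matrix of rank at most $r$, then*
$$\Gamma_{\nu,\mu}(e^{-m})\le4\,(1+\|m\|_{L^2}).$$

*Proof.* Fix $n$. Let $\Lambda$ be the supremum of $\Gamma_{\nu,\mu}(e^{-m})/(1+\|m\|_{L^2})$ over all instances with $|X|,|Y|\le n$. Decomposing into single entries shows that $\Lambda\le n^2$, so $\Lambda$ is finite. By rescaling, measures that are not normalized satisfy
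$$\Gamma_{\nu,\mu}(e^{-m})\le\Lambda\big(w^{1/p}+w^{1/p-1/2}z^{1/2}\big),\qquad w=\nu(X)\mu(Y),\quad z=\int m^2\,d\nu\,d\mu.\tag{4}$$

Take an instance with $s=\|m\|_{L^2}>0$; the case $s=0$ is trivial. The singular value decomposition with respect to $L^2(\nu)$ and $L^2(\mu)$ gives $m(x,y)=\langle a(x),b(y)\rangle$, with $a(x),b(y)\in\mathbb R^r$ and
$$\int|a|^2d\nu=\int|b|^2d\mu=\sum_i\sigma_i\le s\sqrt r.$$
Let $X'$ and $Y'$ be the sets on which $|a|^2$ and $|b|^2$, respectively, are at most $2^{12}s\sqrt r$.

By Markov's inequality, the complement of $X'\times Y'$ is a disjoint union of two rectangles, each with $w\le2^{-12}$ and $z\le s^2$. Since $1/p-1/2\ge1/4$, inequality (4) bounds their combined contribution to $\Gamma$ by $\Lambda(1+s)/4$.

For the rectangle $X'\times Y'$, put $\kappa=\min(1,16/s)$. For a standard Gaussian vector $\xi\in\mathbb R^r$, define
$$u_\xi=e^{\sqrt\kappa\langle\xi,a\rangle-\kappa|a|^2/2},\qquad v_\xi=e^{-\sqrt\kappa\langle\xi,b\rangle-\kappa|b|^2/2}.$$
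Gaussian integration gives
$$\mathbb E\,u_\xi\otimes v_\xi=e^{-\kappa m}\tag{5}$$
and, on $X'\times Y'$,
$$\mathbb E\,(u_\xi\otimes v_\xi)^p=\exp\Big(\tfrac12p(p-1)\kappa(|a|^2+|b|^2)-p^2\kappa m\Big)\le2e^{-\kappa m}.$$
The last step uses $m\ge0$ and $p(p-1)2^{16}\sqrt r=p/2<\ln2$.

Let $w_\xi$ and $z_\xi$ be the integrals over $X'\times Y'$ of $(u_\xi\otimes v_\xi)^p$ and $m^2(u_\xi\otimes v_\xi)^p$. Since $t^2e^{-\kappa t}\le\kappa^{-2}$ for $t\ge0$,
$$\mathbb Ew_\xi\le2,\qquad\mathbb Ez_\xi\le2\kappa^{-2}.$$

If $s\le16$, then $\kappa=1$, and by (5) this rectangle contributes at most $\mathbb Ew_\xi^{1/p}\le2$.

If $s>16$, write $e^{-m}=\mathbb E[(u_\xi\otimes v_\xi)e^{-(1-\kappa)m}]$. Apply (3), and then apply (4) to $(1-\kappa)m$. By concavity, the contribution is at most
$$\Lambda\,\mathbb E\big[w_\xi^{1/p}+w_\xi^{1/p-1/2}z_\xi^{1/2}\big]\le\Lambda(2+2/\kappa)\le\Lambda s/4.$$

In both cases $\Gamma_{\nu,\mu}(e^{-m})\le2+\Lambda(1+s)/2$. Dividing by $1+s$ and taking the supremum gives $\Lambda\le2+\Lambda/2$. Thus $\Lambda\le4$ for every $n$. ∎

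### B. Square Roots of Joint Distributions

**Proposition 2.** *There is an absolute constant $C_0$ with the following property. Let $\Pi$ be a nonnegative matrix of rank at most $r$ whose entries sum to one, and let $0<\eta\le1/2$. Then $\sqrt\Pi$ is within Frobenius distance $\eta$ of a matrix of rank at most $(r/\eta)^{C_0\sqrt r}$.*

*Proof.* Delete zero rows and columns, and let $\nu$ be the row marginal. Among the conditional distributions $\Pi(\cdot|x)$, choose a basis of their span with maximal absolute determinant (a barycentric spanner [21]). By Cramer's rule, every $\Pi(\cdot|x)$ has coefficients in $[-1,1]$ in this basis. If $\mu$ is the average of the basis distributions, then $\Pi(y|x)\le r\mu(y)$.

The matrix $m=\Pi/(\nu\otimes\mu)$ therefore has entries in $[0,r]$ and mean one, so $\|m\|_{L^2}\le\sqrt r$. Multiplication by $\sqrt\nu\otimes\sqrt\mu$ preserves rank, carries the $L^2$ norm to the Frobenius norm, and carries $\sqrt m$ to $\sqrt\Pi$. Write $\|F\|_*$ for the trace norm of the image of $F$. Then $\|u\otimes v\|_*=\|u\|_{L^2(\nu)}\|v\|_{L^2(\mu)}$.

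Put $\gamma=\eta/4$ and use the identity
$$\sqrt m=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-tm})\,t^{-3/2}\,dt.\tag{6}$$
The range $t<\gamma^2/r$ contributes at most $\gamma$ in $L^2$, because $1-e^{-tm}\le tm$. The range $t>\gamma^{-2}$ also contributes at most $\gamma$. On the remaining range, the measure $t^{-3/2}dt/(2\sqrt\pi)$ has mass at most $\sqrt r/\gamma$.

For $t\le\gamma^{-2}$, Proposition 1 gives
$$e^{-tm}=\sum_ic_i\,u_i\otimes v_i,\qquad \sum_ic_i\le B:=8\sqrt r/\gamma^2,$$
where $c_i\ge0$ and the $u_i,v_i$ are nonnegative with unit $L^p$ norm. Replace by zero all values of $u_i$ and $v_i$ that exceed a threshold $K$, and call the resulting sum $F_t$.

The retained part of each function has $L^2$ norm at most $\sqrt K$. The removed part has $L^1$ norm at most $K^{1-p}$. Since $0\le F_t\le e^{-tm}\le1$, it follows that
$$\|F_t\|_*\le BK,\qquad\|e^{-tm}-F_t\|_{L^2}^2\le\|e^{-tm}-F_t\|_{L^1}\le2BK^{1-p}.$$
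Choose
$$K=(2Br/\gamma^4)^{1/(p-1)}=(16r^{3/2}\gamma^{-6})^{2^{17}\sqrt r}.$$
Then every such $e^{-tm}$ lies in the compact convex set of matrices within $L^2$ distance $\gamma^2/\sqrt r$ of the ball $\{\|F\|_*\le BK\}$. Any average over $t$ lies in the same set. Hence (6) yields a matrix $G$ with
$$\|\sqrt m-G\|_{L^2}\le3\gamma,\qquad\|G\|_*\le V:=(\sqrt r/\gamma)(1+BK).$$

Keep the $D=\lceil V^2/\gamma^2\rceil$ largest singular values of $G$. Each discarded value is at most $V/D$, so their squares sum to at most $V^2/D\le\gamma^2$. The total error is at most $\eta$, and $D\le(r/\eta)^{C_0\sqrt r}$. ∎

### C. Construction of the Model

We can now state a sufficient condition on the dimension that holds for all languages of finite rank.

**Theorem 1.** *There is an absolute constant $C$ such that every stochastic language $P$ of rank at most $r$, over any finite alphabet, satisfies*
$$N(P,T,\varepsilon)\le(rT/\varepsilon)^{C\sqrt r}\qquad(T\ge1,\ 0<\varepsilon\le1/2).$$
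*The QHMM can be chosen with one Kraus operator per symbol.*

*Proof.* Let $\psi(\mathbf s)=\sqrt{P(\mathbf s)}$ for $\mathbf s\in\Sigma^T$. Each unfolding of $\psi$ is the square root of a submatrix of the Hankel matrix whose entries sum to one.

Apply Proposition 2 with $\eta=\varepsilon/\sqrt T$, followed by the truncation lemma. We obtain a vector $\phi$ with $\|\psi-\phi\|\le\varepsilon$ whose unfoldings have rank at most $D=(r/\eta)^{C_0\sqrt r}$. Normalize $\phi$. The sine of the angle between $\psi$ and $\phi$ is at most $\varepsilon$, and it equals the trace distance of the two pure states. So the distribution $|\phi|^2$ is within total variation distance $\varepsilon$ of $P$ on $\Sigma^T$.

We generate $\phi$ sequentially, as in [22]. For $0\le t<T$, let
$$\mathcal H_t=\operatorname{span}\{\phi(\mathbf h\,\cdot):|\mathbf h|=t\}\subseteq\mathbb C^{\Sigma^{T-t}},\qquad\mathcal H=\bigoplus_{t=0}^{T-1}\mathcal H_t.$$
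Then $\mathcal H_0=\mathbb C\phi$ and $\dim\mathcal H\le TD$. For $f\in\mathcal H_t$, define
$$K_af=\begin{cases}f(a\,\cdot)\in\mathcal H_{t+1},&t<T-1,\\ f(a)\,\phi\in\mathcal H_0,&t=T-1.\end{cases}$$
We have $\sum_a\|K_af\|^2=\|f\|^2$, and distinct summands are mapped into distinct summands. Therefore $\sum_aK_a^\dagger K_a=I$.

Started in the state $\phi$, this QHMM emits independent blocks of length $T$, each with distribution $|\phi|^2$. Its dimension is at most $(rT/\varepsilon)^{C\sqrt r}$. ∎

The map $f\mapsto\sum_aK_af\otimes|a\rangle$ is an isometry. The model can therefore be run as a repeated unitary with mid-circuit measurement, in the form described in [1]. For a stationary target, one model serves all lengths.

**Corollary 1.** *Let $P$ be stationary of rank at most $r$, and let $0<\delta\le1/2$. There is a QHMM of dimension $(r/\delta)^{O(\sqrt r)}$, started in a steady state, such that $\Delta_t(P,Q)\le\delta t$ for all $t\ge1$.*

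*Proof.* Use the model above with $T=\lceil1/\delta\rceil$ and $\varepsilon=\delta/2$. Its channel $\mathcal E=\sum_a\mathcal E_a$ satisfies $\mathcal E^T\rho_0=\rho_0$, so $T^{-1}\sum_{j<T}\mathcal E^j\rho_0$ is a steady state. Starting there means entering a block at a uniformly random position.

The first $t$ symbols cross a block boundary with probability at most $(t-1)/T$. For each starting position at which they do not, stationarity of $P$ bounds the error by $\varepsilon$. Thus $\Delta_t\le\delta/2+(t-1)\delta\le\delta t$. ∎

## IV. A Language That Requires the Full Memory

Our example computes an integer inner product $\varphi$ and emits a marked symbol with probability proportional to $\varphi(\varphi-1)$. This quadratic is nonnegative only because $\varphi$ is an integer. It is the obstruction behind Grigoriev's knapsack bound [23], which is also used in [12]. We show that a small quantum memory cannot exploit the integrality.

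### A. Definition and Rank

Fix $d\ge1500$. For a bit string $u=u_0u_1\ldots$, define $[u]\in\mathbb Z^d$ by
$$[u]_j=\sum_i2^iu_{id+j}\qquad(0\le j<d),$$
with missing bits read as zero. Strings of length $d\ell$ correspond bijectively to the points of $\{0,\ldots,2^\ell-1\}^d$.

**Definition 2.** A *cycle* is a random word $u\#v\#wz$ over the alphabet $\{0,1,\#,\uparrow,\downarrow\}$. The three *fields* $u,v,w$ are independent bit strings. At each step the current field ends with probability $1/d$, and otherwise it receives a uniform bit. The last symbol $z$ equals $\uparrow$ with probability
$$\frac{\varphi(\varphi-1)}{32d^2}\Big(1-\frac2d\Big)^{n},\qquad\varphi=[u]\cdot([v]-[w]),\quad n=|u|+|v|+|w|,\tag{7}$$
and equals $\downarrow$ otherwise.

Since $|\varphi|\le4d\,2^{n/d}$ and $(1-2/d)^n\le4^{-n/d}$, the number (7) lies in $[0,1]$.

Let $P_\circ$ be the language of a sequence of independent cycles. The mean length of a cycle is $3d$, so the stationary version of this renewal process is
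$$P_d(\mathbf s)=\frac1{3d}\sum_{\mathbf q}P_\circ(\mathbf{qs}),\tag{8}$$
where $\mathbf q$ runs over all proper prefixes of cycles, including the empty word.

**Proposition 3.** *The rank of $P_d$ is at most $7d^2$.*

*Proof.* Let $e_0,\ldots,e_{d-1}$ be the standard basis, and define $Se_j=e_{j+1}$ for $j<d-1$ and $Se_{d-1}=2e_0$. Then $S^d=2I$ and $[u'u'']=[u']+S^{|u'|}[u'']$.

Cut a cycle inside one field, marking the part before the cut with one prime and the part after it with two. According to the field that is cut, $\varphi$ equals
$$\begin{aligned}&[u']\cdot([v]-[w])+2^{\lfloor|u'|/d\rfloor}\big(S^{|u'|\bmod d}[u'']\big)\cdot([v]-[w]),\\&[u]\cdot[v']+\big((S^{\mathsf T})^{|v'|}[u]\big)\cdot[v'']-[u]\cdot[w],\\&[u]\cdot([v]-[w'])-\big((S^{\mathsf T})^{|w'|}[u]\big)\cdot[w''].\end{aligned}$$
In each case $\varphi$ is the inner product of a vector determined by the past and a vector determined by the future, both in $\mathbb R^{2d+1}$. In the first case, $d$ of the coordinates are indexed by the possible residues $|u'|\bmod d$.

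The factor $(1-2/d)^n$ splits across the cut. The law of the remaining bits and separators depends only on which field is cut. So, for each field, the conditional laws of the rest of the cycle span a space of dimension at most $\binom{2d+3}2$. This is the number of monomials of degree at most two in $2d+1$ variables.

Later cycles are independent of the past. Hence $P_\circ$ has rank at most $3\binom{2d+3}2\le7d^2$. By (8), the Hankel rows of $P_d$ lie in the same finite-dimensional space. ∎

### B. Differentiation of Positive Operator Sequences

Let $M=2^\ell\ge d$, so that $M>2^{10}$, and put
$$L=M^6,\qquad W=M^8,\qquad\beta=M^{-4}/4.$$
Write $e(\theta)=e^{2\pi i\theta}$ and $\hat A(\theta)=\sum_kA(k)e(-k\theta)$ for $\theta\in\mathbb T=\mathbb R/\mathbb Z$.

We split $\mathbb T$ into major and minor arcs, as in the circle method [24]. Let $\Omega$ be the set of points within $\beta/2$ of a fraction with denominator at most $M$.

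Distinct fractions $\lambda\in\mathbb T$ with denominators at most $M^2$ are at least $4\beta$ apart. Around each of them, define $g(\lambda+\theta)=\theta$ for $|\theta|\le\beta$, and let $g$ return linearly to zero at $|\theta|=2\beta$. Put $g=0$ elsewhere. Then $g$ is continuous and piecewise linear, with $|g|\le1$ and $|g'|\le1$. Moreover,
$$g'=1\ \text{on }\Omega,\qquad g(\theta+\theta')=g(\theta)+g(\theta')\ \text{for }\theta,\theta'\in\Omega.\tag{9}$$

**Proposition 4.** *Let $\theta\notin\Omega$, and let $a$ be uniform on $\{0,\ldots,L-1\}^d$. For any vectors $b_x$ in a Hilbert space, indexed by $x\in\{0,\ldots,M-1\}^d$,*
$$\mathbb E_a\Big\|\sum_xe(-\theta\,a\cdot x)\,b_x\Big\|^2\le2^d\sum_x\|b_x\|^2.$$

*Proof.* The left side is a quadratic form with kernel $\prod_j\mathbb E\,e(\theta a_j(x_j-x_j'))$. For $0<|h|<M$, the distance from $h\theta$ to $\mathbb Z$ exceeds $\beta/2$. Summing a geometric series gives $|\mathbb E\,e(\theta a_jh)|\le1/(L\beta)=4M^{-2}$. The absolute row and column sums of the kernel are therefore at most $(1+8/M)^d\le2^d$, and Schur's test applies. ∎

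By (9), the Fourier multiplier $g$ acts as a derivation on sequences whose spectrum lies in $\Omega$. The next proposition says that a convolution of two such positive sequences has zero derivative at a zero. Its bound does not depend on the size of the matrices.

**Proposition 5.** *Let $A(k),B(k)$ be positive semidefinite matrices that vanish unless $0\le k<W$, with $\sum_k\operatorname{tr}A(k)\le1$ and $\sum_kB(k)\preceq I$. Put*
$$F(n)=\sum_k\operatorname{tr}A(k+n)B(k),\qquad\tau=\int_{\mathbb T\setminus\Omega}\big(\|\hat A\|_1+\|\hat B\|_\infty\big)\,d\theta.$$
*Then*
$$\Big|\int_{\mathbb T}g\hat F\,d\theta\Big|\le3W\big(\tau+F(0)^{1/4}\big).$$

*Proof.* The hypotheses give $\|\hat A(\theta)\|_1\le1$ and, by Cauchy–Schwarz, $\|\hat B(\theta)\|_\infty\le1$. Define $\partial A(k)=\int g(\theta)\hat A(\theta)e(k\theta)\,d\theta$, and likewise for other sequences. Then $\|\partial A(k)\|_1\le1$ and $\|\partial B(k)\|_\infty\le1$. Also
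$$\int g\hat F\,d\theta=\sum_{k=0}^{W-1}\operatorname{tr}\big(\partial A(k)\,B(k)\big).\tag{10}$$

For positive semidefinite $A$ and $0\preceq B\preceq I$, Hölder's inequality gives
$$\|AB\|_1\le\|A^{1/2}\|_2\,\|A^{1/2}B^{1/2}\|_2=(\operatorname{tr}A\cdot\operatorname{tr}AB)^{1/2}.$$
Summing over $k$, we obtain
$$\zeta:=\sum_k\|A(k)B(k)\|_1\le F(0)^{1/2}\le1.$$
In particular, the pointwise product $AB$ satisfies $\|\partial(AB)(k)\|_1\le\zeta$.

Let $E=(\partial A)B+A(\partial B)$. Fourier inversion gives
$$\partial(AB)(k)-E(k)=\iint\big[g(\theta+\theta')-g(\theta)-g(\theta')\big]\hat A(\theta)\hat B(\theta')\,e\big(k(\theta+\theta')\big)\,d\theta\,d\theta'.$$
The bracket vanishes on $\Omega\times\Omega$ and has modulus at most $3$ elsewhere. Hence $\|E(k)\|_1\le\zeta+3\tau$.

Fix $k$ and omit it from the notation. For $\eta>0$, let $Z=B(B+\eta I)^{-1}$. Since $B(I-Z)=\eta Z$, cyclicity of the trace gives
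$$\operatorname{tr}\big((\partial A)B\big)=\operatorname{tr}(ZE)-\operatorname{tr}\big(ZA\,\partial B\big)+\eta\operatorname{tr}\big((\partial A)Z\big).$$
Here $\|Z\|_\infty\le1$ and $\|ZA\|_1\le\|BA\|_1/\eta=\|AB\|_1/\eta$. The modulus of (10) is therefore at most
$$W(\zeta+3\tau)+\zeta/\eta+W\eta.$$
Take $\eta=\sqrt\zeta$, or let $\eta\to0$ if $\zeta=0$. ∎

### C. The Lower Bound

We first bound the error on a single cycle.

**Proposition 6.** *Let $M=2^\ell\ge d$. Every QHMM $Q$ of dimension $N\le M^{d/10}$, with any initial state, satisfies*
$$\Delta_{8d\ell+3}(P_\circ,Q)\ge M^{-289}.$$

*Proof.* Denote the distance by $\delta$. Consider only the words $u\#v\#w{\uparrow}$ with $|u|=6d\ell$ and $|v|=|w|=d\ell$. Index them by
$$a=[u]\in\{0,\ldots,L-1\}^d,\qquad x=[v],\ y=[w]\in\{0,\ldots,M-1\}^d.$$
By Definition 2, their probabilities are
$$P_\circ(a,x,y)=\kappa\,L^{-d}M^{-2d}\,\varphi(\varphi-1),\qquad\kappa=\frac{[(1-1/d)(1-2/d)]^{8d\ell}}{32d^5}.$$
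We have $\kappa\varphi(\varphi-1)\le1$. Also $\kappa\ge M^{-54}$, because $(1-1/d)^d\ge1/4$ and $(1-2/d)^d\ge1/16$.

The model assigns these words the probabilities $\operatorname{tr}R_y\Phi_x(\sigma_a)$, where
$$\sigma_a=\mathcal E_{u\#}(\rho_0),\qquad\Phi_x=\mathcal E_{v\#},\qquad R_y=\mathcal E_{w\uparrow}^\dagger(I).$$
Here $\sum_a\operatorname{tr}\sigma_a\le1$, the map $\sum_x\Phi_x$ does not increase the trace, and $\sum_yR_y\preceq I$. If $J_x$ is the Choi matrix of $\Phi_x$, then $\sum_x\operatorname{tr}J_x\le N$ and $\sum_y\operatorname{tr}R_y\le N$.

*Step 1: remove large terms.* Set $\Phi_x=0$ whenever $\operatorname{tr}J_x>M^{-d/2}$, and set $R_y=0$ whenever $\operatorname{tr}R_y>M^{-d/2}$. At most $NM^{d/2}$ indices of each kind are affected. The affected words have total $P_\circ$-probability at most $2NM^{-d/2}\le2M^{-600}$. For the modified operators, therefore,
$$\chi:=\sum_{a,x,y}\big|\operatorname{tr}R_y\Phi_x(\sigma_a)-P_\circ(a,x,y)\big|\le2\delta+2M^{-600}.\tag{11}$$
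Both $\sum_x\|J_x\|_2^2$ and $\sum_y\|R_y\|_2^2$ are now at most $NM^{-d/2}$.

*Step 2: choose $a$.* Let $\omega_a$ be the law of $a\cdot(x-y)$ for independent uniform $x,y$. Its transform is $\hat\omega_a(\theta)=|M^{-d}\sum_xe(-\theta\,a\cdot x)|^2$. Define
$$\begin{aligned}\chi_a&=L^d\sum_{x,y}\big|\operatorname{tr}R_y\Phi_x(\sigma_a)-P_\circ(a,x,y)\big|,\\ \tau_a&=\int_{\mathbb T\setminus\Omega}\Big(\Big\|\sum_xe(-\theta\,a\cdot x)J_x\Big\|_1+\Big\|\sum_ye(-\theta\,a\cdot y)R_y\Big\|_\infty\Big)d\theta,\\ \tau_a'&=\int_{\mathbb T\setminus\Omega}\hat\omega_a\,d\theta.\end{aligned}$$
For uniform $a$, we have $\mathbb E\,L^d\operatorname{tr}\sigma_a\le1$ and $\mathbb E\chi_a=\chi$. Proposition 4, inequality (2) and $2\le M^{1/10}$ give
$$\mathbb E\tau_a\le2N\big(2^dNM^{-d/2}\big)^{1/2}\le2M^{-d/20}\le2M^{-75},\qquad\mathbb E\tau_a'\le2^dM^{-d}\le\frac1{16W}.$$
Each of these four quantities exceeds four times the bound on its mean with probability less than $1/4$. We may therefore fix $a$ such that
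$$L^d\operatorname{tr}\sigma_a\le4,\qquad\chi_a\le4\chi,\qquad\tau_a\le8M^{-75},\qquad\tau_a'\le\frac1{4W}.$$

*Step 3: the derivative of the model.* Put
$$A(k)=\frac{L^d}4\sum_{x:\,a\cdot x=k}\Phi_x(\sigma_a),\qquad B(k)=\sum_{y:\,a\cdot y=k}R_y.$$
Since $0\le a\cdot x<dLM\le W$, Proposition 5 applies. By (2), its parameter satisfies $\tau\le\tau_a$.

The convolution $F$ is within $\ell_1$ distance $\chi_a/4\le\chi$ of
$$F_0(n)=\frac\kappa4\,n(n-1)\,\omega_a(n).$$
Because $F_0(0)=0$, we have $F(0)\le\chi$. Consequently,
$$\Big|\int g\hat F_0\,d\theta\Big|\le\chi+3W\big(8M^{-75}+\chi^{1/4}\big).\tag{12}$$

*Step 4: the derivative of the target.* The function $\hat\omega_a$ is real and nonnegative, and
$$\hat F_0=\frac\kappa4\Big(-\frac{\hat\omega_a''}{4\pi^2}-\frac{i\,\hat\omega_a'}{2\pi}\Big).$$
The number $\omega_a(0)=\int\hat\omega_a\,d\theta$ is the collision probability of a distribution on at most $W$ points, so it is at least $1/W$. Integration by parts and (9) give
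$$\operatorname{Im}\int g\hat F_0\,d\theta=\frac\kappa{8\pi}\int g'\hat\omega_a\,d\theta\ge\frac\kappa{8\pi}\big(\omega_a(0)-2\tau_a'\big)\ge\frac\kappa{16\pi W}\ge M^{-63}.$$

If $\chi\le M^{-288}$, the right side of (12) is at most $M^{-288}+24M^{-67}+3M^{-64}<M^{-63}$, a contradiction. Hence $\chi>M^{-288}$, and (11) yields $\delta\ge M^{-289}$. ∎

The proposition holds for every initial state, so the errors of successive cycles accumulate. This gives the necessary condition that matches Theorem 1.

**Theorem 2.** *For every $r\ge1.6\times10^7$, there is a stationary language $P$ over five symbols, of rank at most $r$, such that*
$$N(P,T,\varepsilon)\ge(T/\varepsilon)^{10^{-5}\sqrt r}$$
*for all $T\ge r^{600}$ and $2^{-\sqrt T}\le\varepsilon\le1/2$.*

*Proof.* Let $d=\lfloor\sqrt{r/7}\rfloor$ and $P=P_d$. Then $d\ge1500$ and $d\ge\sqrt r/3$, and Proposition 3 bounds the rank by $r$.

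Put $U=\max(T,1/\varepsilon)$, and let $M=2^\ell$ be the largest power of two with $M^{600}\le U$. Then $M\ge r/2\ge d$ and $M\ge U^{1/1200}$. Let $Q$ be a QHMM of dimension at most $M^{d/10}$, and put
$$t=8d\ell+6\le M^2,\qquad\gamma=M^{-293}.$$

We claim that every history $\mathbf h$ with $P(\mathbf h)Q(\mathbf h)>0$ satisfies
$$\Delta_t(P^{\mathbf h},Q^{\mathbf h})\ge\gamma.\tag{13}$$
Whatever the history, each step ends the current field with probability $1/d$. Thus, with probability at least $d^{-3}$, the future begins with $z$, $\#z$ or $\#\#z$ for some $z\in\{\uparrow,\downarrow\}$. One of these six words, say $\mathbf s$, has $P^{\mathbf h}(\mathbf s)\ge d^{-3}/6$, and $P^{\mathbf{hs}}=P_\circ$.

If $Q^{\mathbf h}(\mathbf s)=0$, then (13) is immediate. Otherwise, the triangle inequality and Proposition 6 give
$$2\Delta_t(P^{\mathbf h},Q^{\mathbf h})\ge P^{\mathbf h}(\mathbf s)\,\Delta_{t-3}(P_\circ,Q^{\mathbf{hs}})\ge\frac{M^{-289}}{6d^3}\ge2\gamma.$$
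This proves (13). There are now two cases.

Suppose that $U=1/\varepsilon$. Then $\ell\le\sqrt T$ and $d\le T^{1/600}$, so $t\le T$. Applying (13) to the empty history gives $\Delta_T(P,Q)\ge\gamma>M^{-600}\ge\varepsilon$.

Suppose that $U=T$. Then $k=2\gamma^{-2}$ consecutive windows of length $t$ fit into $T$ steps. By (1) and (13), each window multiplies the affinity by at most $\sqrt{1-\gamma^2}$. Hence $\mathrm{BC}_{kt}\le e^{-1}$, and $\Delta_T(P,Q)\ge1-e^{-1}>\varepsilon$.

In both cases $Q$ fails to reach error $\varepsilon$. Since $U^2\ge T/\varepsilon$,
$$N(P,T,\varepsilon)>M^{d/10}\ge(T/\varepsilon)^{d/24000}\ge(T/\varepsilon)^{10^{-5}\sqrt r}.\qquad∎$$

**Corollary 2.** *In the parameter range of Theorem 2,*
$$\max_{\operatorname{rank}P\le r}\ \log_2N(P,T,\varepsilon)=\Theta\big(\sqrt r\,\log(T/\varepsilon)\big),$$
*with absolute implied constants. This holds whether the maximum is taken over all languages on finite alphabets or only over stationary languages on five symbols.*

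*Proof.* Combine Theorems 1 and 2, noting that $rT/\varepsilon\le(T/\varepsilon)^2$. ∎

Corollary 1 is optimal in the same sense. A model with $\Delta_t\le\delta t$ for all $t$ has error at most $1/2$ at length $\lfloor1/(2\delta)\rfloor$. For the language $P_d$ and $\delta\le r^{-601}$, Theorem 2 then forces dimension $\delta^{-\Omega(\sqrt r)}$.

## V. Conclusions and Outlook

We have replaced the exact realization claim of [1] by an approximation theorem that holds for every language of finite rank and is optimal up to a constant factor in the number of qubits. The worst-case memory is $\Theta(\sqrt r\log(T/\varepsilon))$ qubits, compared with the $O(r\log(T/\varepsilon))$ bits used by direct rounding. Truncating the q-sample already attains this order, and additional Kraus operators do not improve it. Beyond the failure of exact realization found in [5], the lower bound shows that dimension polynomial in $r$ is insufficient even at constant error and at lengths polynomial in $r$.

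Our constants are large and have not been optimized, so the results are asymptotic. It remains open to find the optimal exponent for small ranks, including the rank-three languages of [5]. The bounds also concern memory only. The construction starts from the full distribution on $\Sigma^T$ and does not control the number of gates. A natural next question for the learning program of [1] is whether models of this size can be learned from samples in time polynomial in their dimension.
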